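\documentclass[letterpaper,twocolumn,pra,aps,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\Tr}{\text{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}
\title{Finite conductivity without a diffusion equation in local spin chains,\\ and an exact Lanczos criterion for diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convergent area under the current autocorrelation function is commonly taken as evidence that density waves obey the diffusion equation. Linz, Wang, Steinigeweg and Gemmer showed that this inference fails for a specially designed correlation function, and asked whether it can fail for an actual Hamiltonian. We prove that it can. For a family of translationally invariant nearest-neighbor chains, one for each charge-conserving two-site unitary, we determine both the area and the long-wavelength decay of density waves exactly at infinite temperature. The family contains chains that are provably diffusive. It also contains a spin-$1/2$ ladder whose area is finite and positive, but whose density waves decay as $(k^2t)^{-1/2}$. We then give a criterion on the Lanczos coefficients that is necessary and sufficient for diffusion, with an explicit error bound on the Mori memory function. Finally, we show that no fixed number of Lanczos coefficients decides diffusion for finite-range chains, even if the current autocorrelation function is known at all times.
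\end{abstract}

\maketitle

\section{Introduction}

A diffusion constant can be obtained in two ways. Linear response theory \cite{kubo,bertini} expresses it as the area under the autocorrelation function $J_0(t)$ of the total current, normalized by the static susceptibility,
\begin{equation}\label{GK}
D=\lim_{t\to\infty}\int_0^t dt'\,J_0(t').
\end{equation}
Alternatively, one follows the autocorrelation function $\varrho_k(t)$ of a density wave with a small wave number $k$. The diffusion equation amounts to
\begin{equation}\label{diff}
\lim_{k\to0}\varrho_k(\tau/k^2)=e^{-D\tau}\quad\text{for all }\tau>0 .
\end{equation}
A system will be called diffusive if (\ref{diff}) holds with some $D>0$. In applying the Einstein relation, one usually computes (\ref{GK}) and infers (\ref{diff}).

This step was examined by Linz \emph{et al.} \cite{linz}. They observed that $\varrho_k(t)=1/(1+k^2|t|)$ yields a finite area without being exponential. Within the recursion method \cite{mori,viswanath,wang}, they proposed the convergence of an infinite product of Lanczos coefficients as a necessary, though not sufficient, condition for diffusion. Their counterexample is not derived from a Hamiltonian, and they left open whether physical systems can behave in this way.

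The present paper answers this question and completes the criterion. We will evaluate both limits for a family of nearest-neighbor chains without any hydrodynamic assumption. The area always converges, whereas (\ref{diff}) holds for some members and fails for others. We will then formulate a condition on the Lanczos coefficients that is equivalent to (\ref{diff}).

The Hamiltonians are of a type introduced by Margolus for parallel quantum computation \cite{margolus}, and their mapping to a spin chain acting as a clock is known \cite{janzing,breuckmann,gosset}. Ippoliti recently used a related construction to study spectral statistics \cite{ippoliti}. Our contribution is the solution of their transport problem. The closest transport results concern the infinite-$U$ Hubbard chain, where a Gaussian spin profile was obtained from tracer motion \cite{feldmeier} and from the asymptotics of a Fredholm determinant \cite{gamayun}. That mechanism corresponds to the swap gate in our family. It is also familiar that several diffusing modes may produce several decay rates. This occurs in generalized hydrodynamics \cite{denardis} and for a particle in a three-dimensional random potential, where the rate depends on the energy \cite{esy}; a proof at fixed weak disorder has been proposed in \cite{gao}. Here such a superposition is derived for a clean many-body chain. The Lanczos criterion adapts the spectral theory of strings due to Krein, de Branges and Kasahara \cite{kac,debranges,kasahara}.

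Section \ref{prelim} introduces the chains and states the main result, which is proved in Section \ref{proof}. Section \ref{lanczos} leads to the necessary and sufficient criterion. Concrete Hamiltonians, including the counterexample, are treated in Section \ref{examples}. Two estimates are proved in the appendices.

\section{Preliminary considerations}\label{prelim}

\subsection{Chains, density waves and currents}

Each site $x$ carries a spin $1/2$ with Pauli operators $\hat\sigma_x$, which we call the clock, and a $d$-level system, which we call the qudit. We work at infinite temperature, so $\langle\,\cdot\,\rangle$ is the normalized trace. Let $\hat A$ be a Hermitian qudit operator with $\langle\hat A\rangle=0$ and $\langle\hat A^2\rangle=1$. Let $\hat U$ be any two-qudit unitary, or gate, with
\begin{equation}\label{cons}
[\hat U,\hat A\otimes1+1\otimes\hat A]=0 .
\end{equation}
The Hamiltonian is $\hat H=\sum_x\hat h_x$, where
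\begin{equation}\label{H}
\hat h_x=\hat\sigma^+_x\hat\sigma^-_{x+1}\hat U_{x,x+1}+\hat\sigma^-_x\hat\sigma^+_{x+1}\hat U^\dagger_{x,x+1}.
\end{equation}
It conserves the charge $\sum_x\hat A_x$, whose local current is $\hat j_x=i[\hat h_x,\hat A_{x+1}]$. The autocorrelation functions of the normalized density wave and of the current are
\begin{align}
\varrho_k(t)&=\sum_x\cos(kx)\langle\hat A_x(t)\hat A_0\rangle,\\
J_0(t)&=\sum_x\langle\hat j_x(t)\hat j_0\rangle=-\lim_{k\to0}\ddot\varrho_k(t)/k^2 .\label{J0}
\end{align}
The thermodynamic limit is always taken first. The Lieb-Robinson bound guarantees that it exists and that the sums converge.

Both functions follow from a single quantity. On the open chain $-L\le x\le L$, let $\hat Y_x=\sum_{y\le x}\hat A_y$, so that $d\hat Y_x/dt=-\hat j_x$. We define $g$ by
\begin{equation}\label{g}
\lim_{L\to\infty}\langle[\hat Y_x(t)-\hat Y_y]^2\rangle=|x-y|+g(x-y,t).
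\end{equation}
One lattice derivative in $x$ and one in $y$ show that $\langle\hat A_x(t)\hat A_0\rangle-\delta_{x0}$ is half the second difference of $g$ in $x$. Two time derivatives give $\partial_t^2g=2\langle\hat j_x(t)\hat j_0\rangle$, and $\partial_tg=0$ at $t=0$ because the $\hat Y_x$ commute. Hence
\begin{align}
\varrho_k(t)&=1-(1-\cos k)\sum_x\cos(kx)\,g(x,t),\label{rhog}\\
\int_0^tdt'J_0(t')&=\frac12\sum_x\partial_tg(x,t).\label{Jg}
\end{align}
The decay of $g$ needed for these sums is shown in Appendix \ref{appA}.

\subsection{Intuition and main result}

Whenever an up spin of the clock hops to the left, the gate $\hat U$ is applied, and a hop to the right undoes it. The qudits therefore run through a quantum circuit, forwards and backwards. The net number of layers executed near a given bond is set by the net clock current, and is a Gaussian variable $m$ of variance $4t/\pi$ at late times. A mode that the circuit transports with velocity $v$ is displaced by $vm$. It thus diffuses with the constant $2v^2/\pi$. The area (\ref{GK}) records only the mean of these constants, while a density wave is sensitive to all of them.

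The next section turns this picture into a proof of the following statement.

\emph{For every $d$, $\hat A$ and $\hat U$ obeying (\ref{cons}), there is a probability measure $\nu$ on $[-1,1]$ such that the chain (\ref{H}) satisfies}
\begin{align}
\lim_{t\to\infty}\int_0^tdt'J_0(t')&=\frac2\pi\int v^2\,d\nu(v),\label{main1}\\
\lim_{k\to0}\varrho_k(\tau/k^2)&=\int e^{-2v^2\tau/\pi}\,d\nu(v)\label{main2}
\end{align}
\emph{for all $\tau>0$. The chain is diffusive if and only if $|v|$ takes a single nonzero value under $\nu$.}

The measure $\nu$ is the velocity distribution of the circuit, defined in Section \ref{velocity}.

\section{Circuit mapping applied to transport}\label{proof}

\subsection{From the chain to a circuit}

Consider the infinite brickwork circuit on the qudits whose layer $n\in\mathbb Z$ applies $\hat U$ to all bonds $(x,x+1)$ with $x+n$ odd. Let $\alpha_n$ be its Heisenberg evolution. Thus $\alpha_0$ is the identity, and $\alpha_n(\hat O)=\alpha_{n-1}(\hat U^\dagger\hat O\hat U)$ for an operator $\hat O$ on a bond of layer $n$.

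We draw the circuit on the lattice of points $(x,m)$ with $x+m$ even. An edge joins $(x-1,m)$ to $(x,m\pm1)$. If its lower end has height $n$, it carries the image of qudit $x$ under $\alpha_n$, and in particular the charge $\alpha_n(\hat A_x)$. The gate on the bond $(x,x+1)$ in layer $n$ is the diamond with corners $(x\pm1,n)$ and $(x,n\pm1)$.

By (\ref{cons}), the two lower edges of a diamond carry the same total charge as the two upper ones. We can therefore define $\hat\Phi(x,m)$ as the sum of the charges along any path from $(0,0)$ to $(x,m)$, with steps to the left counted negatively. We write
\begin{equation}\label{f}
\langle\hat\Phi(x,m)^2\rangle=|x|+f(x,m).
\end{equation}
The circuit is invariant under the translations of this lattice. The mean square of any difference of two $\hat\Phi$'s is thus given by (\ref{f}), and $f(-x,-m)=f(x,m)$.

A path $\gamma$ with $\gamma(x)-\gamma(x-1)=\pm1$ will be called a cut. Any finite cut can be reached from the one with heights $0$ and $1$ by moving across diamonds. Each move replaces two commuting qudit algebras by two others that generate the same algebra. Hence the qudits on a cut form a tensor product, and their charges are uncorrelated. For $|m|\le|x|$ a cut joins $(0,0)$ to $(x,m)$, so (\ref{f}) equals $|x|$. Otherwise two straight cuts of lengths $(|m|\pm x)/2$ do so, and the triangle inequality bounds (\ref{f}) by $2|m|$. Thus
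\begin{equation}\label{fbound}
f(x,m)=0\ \text{ for }|x|\ge|m|,\qquad|f(x,m)|\le2|m| .
\end{equation}

Now return to the open chain. We label the $\hat\sigma^z$ basis of the clock by cuts, with $\gamma(x)-\gamma(x-1)=\sigma^z_x$ and a fixed left end $\gamma(-L-1)$. The first term of (\ref{H}) moves a cut upward across a diamond and applies the gate of that diamond. Let $\hat W_\gamma$ be the ordered product of the gates lying between $\gamma$ and the lowest cut with the same ends. It is well defined, since two admissible orders differ only by exchanges of gates on disjoint bonds. The unitary $\sum_\gamma|\gamma\rangle\langle\gamma|\otimes\hat W_\gamma$ then removes all gates from $\hat H$, so that
\begin{equation}\label{gauge}
\langle\gamma'|e^{-i\hat Ht}|\gamma\rangle=\langle\gamma'|e^{-i\hat H_0t}|\gamma\rangle\,\hat W_{\gamma'}\hat W_\gamma^\dagger ,
\end{equation}
where $\hat H_0$ is the XX chain obtained for $\hat U=1$.

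We identify the qudits of the chain with those on the lowest cut. Then $\hat W_\gamma^\dagger\hat Y_x\hat W_\gamma$ is $\hat\Phi(x,\gamma(x))$ minus the value of $\hat\Phi$ at the left end. Inserting (\ref{gauge}) into the trace gives
\begin{equation}\label{sub}
\langle[\hat Y_x(t)-\hat Y_0]^2\rangle=|x|+\E\,f\big(x,\gamma'(x)-\gamma(0)\big).
\end{equation}
Here $\E$ averages over pairs of cuts with the probabilities $2^{-2L-1}|\langle\gamma'|e^{-i\hat H_0t}|\gamma\rangle|^2$, which do not depend on $\hat U$.

\subsection{Statistics of the clock}

We need the distribution of $m=\gamma'(x)-\gamma(0)$. Take $x\ge0$; negative $x$ is treated by exchanging the two projectors below. After a Jordan-Wigner transformation, let $P_x$ be the single-particle projector on the sites $y\le x$. The trace formula for free fermions \cite{levitov} yields
\begin{equation}
\E\,e^{i\lambda m}=e^{-i\lambda x}\det\frac{1+e^{2i\lambda P_x(t)}e^{-2i\lambda P_0}}2 .
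\end{equation}
Two projectors decompose jointly into blocks of dimension one or two. A two-dimensional block, in which their ranges enclose an angle $\vartheta$, contributes the factor $1-\sin^2\!\lambda\,\sin^2\!\vartheta$. A one-dimensional block contributes $e^{\pm i\lambda}\cos\lambda$ if $P_x(t)-P_0=\pm1$ on it, and $1$ otherwise. The upper sign occurs $x$ times more often than the lower one. Therefore
\begin{equation}\label{det}
\E\,e^{i\lambda m}=(\cos\lambda)^{|x|}\det(1-\sin^2\!\lambda\,K),
\end{equation}
where $K=P_0[1-P_x(t)]P_0$.

The amplitude for hopping over a distance $n$ decays factorially in $n$, uniformly in $L$. It tends to $(-i)^n\B_n$, where $\B_n$ denotes the Bessel function of order $n$ and argument $2t$. After relabeling sites and removing phases, $K$ thus converges in trace norm to
\begin{equation}\label{bessel}
K_{ab}=\sum_{j\ge1}\B_{a+j}\B_{b+j},\qquad a,b\ge|x| .
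\end{equation}
The variance $|x|+2\Tr K$ of $m$ stays bounded, so (\ref{fbound}) allows us to take $L\to\infty$ in (\ref{sub}).

Equation (\ref{bessel}) is the discrete Bessel kernel, and we use the following theorem \cite{boo,johansson}. If a Young diagram $\Lambda$ is drawn from the Poissonized Plancherel measure with parameter $t^2$, then the integers $\Lambda_i-i$ form a determinantal point process with this kernel. Let $N_x$ count those that are at least $|x|$. Then
\begin{equation}\label{gen}
\E\,\zeta^{N_x}=\det[1-(1-\zeta)K],
\end{equation}
and (\ref{det}) becomes $\E(\cos\lambda)^{|x|+2N_x}$. In other words, $m$ is the position of a simple random walk after $|x|+2N_x$ steps. Writing $p_n(m)$ for the distribution of that walk after $n$ steps, we arrive at the exact formula
\begin{equation}\label{exact}
\begin{split}
g(x,t)&=\sum_mw_t(x,m)f(x,m),\\
w_t(x,m)&=\E\,p_{|x|+2N_x}(m).
\end{split}
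\end{equation}

Let $\varphi_t(m)=(8t)^{-1/2}e^{-\pi m^2/8t}$ be the Gaussian of variance $4t/\pi$. In Appendix \ref{appA} we prove that, as $t\to\infty$,
\begin{align}
\sum_{x,m}|m|\,|w_t(x,m)-2\varphi_t(m)|&=o(t),\label{est1}\\
\sum_{x,m}|m|\,|\partial_tw_t(x,m)-2\partial_t\varphi_t(m)|&=o(1).\label{est2}
\end{align}
The sums run over $|x|<|m|$ with $x+m$ even. The second estimate is what makes the area itself converge, without any time averaging.

\subsection{Velocity distribution of the circuit}\label{velocity}

It remains to control $f_k(m)=\sum_x\cos(kx)f(x,m)$ at large $m$, where $x$ has the parity of $m$. We group the sites into cells with charges $\hat a_j=(\hat A_{2j-1}+\hat A_{2j})/\sqrt2$. Taking second differences of (\ref{f}), as in the derivation of (\ref{rhog}), gives
\begin{equation}\label{ck}
\begin{split}
c_k(n)&:=\sum_j\cos(2kj)\langle\alpha_{2n}(\hat a_j)\hat a_0\rangle\\
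&=1-\sin^2\!k\;f_k(2n).
\end{split}
\end{equation}

Traceless qudit operators form a Hilbert space with the inner product $(\hat O_1|\hat O_2)=\langle\hat O_1^\dagger\hat O_2\rangle$. It is the orthogonal sum of spaces $\KK_j$, spanned by the product operators whose leftmost nontrivial factor is a traceless operator on cell $j$. The unitary map $\alpha_2$ and its inverse enlarge supports by at most one cell on either side. Hence $\alpha_2$ connects $\KK_j$ only to $\KK_j$ and $\KK_{j\pm1}$.

Translations identify all these spaces with $\KK_0$. A Fourier transformation in $j$ then turns $\alpha_2$ into a momentum-resolved propagator (compare \cite{znidaric}),
\begin{equation}\label{Ueps}
\begin{split}
\UU(\epsilon)&=e^{-i\epsilon}\UU_{-1}+\UU_0+e^{i\epsilon}\UU_1\\
&=\UU(0)[1+i\epsilon\VV+O(\epsilon^2)],
\end{split}
\end{equation}
which is unitary on $\KK_0$. Here $\VV$ is Hermitian, and $\|\VV\|\le1$ by Bernstein's inequality for trigonometric polynomials. Moreover, $c_k(n)=\text{Re}\,(\hat a_0|\UU(2k)^n|\hat a_0)$.

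Let $\PP$ project on the vectors fixed by $\UU(0)$, which represent the extensive conserved quantities of the circuit. Charge conservation gives $c_0(1)=1$, so $\hat a_0$ is one of them. We define $\nu$ as the spectral measure of $\PP\VV\PP$ in the vector $\hat a_0$. Appendix \ref{appB} shows that
\begin{equation}\label{euler}
c_k(n)\to\int\cos(\kappa v)\,d\nu(v)\quad(n\to\infty,\ 2kn\to\kappa).
\end{equation}
This is a form of hydrodynamic projection \cite{doyon}. Together with (\ref{ck}), it yields
\begin{equation}\label{flim}
\frac{2f_k(m)}{m^2}\to\int\frac{2(1-\cos\kappa v)}{\kappa^2}\,d\nu(v)
\end{equation}
for even $m\to\infty$ with $km\to\kappa\ne0$.

Negative $m$ are covered by $f_k(-m)=f_k(m)$. To include odd $m$, note that one step changes the norm of $\hat\Phi$ by at most $1$. Hence $f(x+1,m+1)-f(x,m)=O(m^{1/2})$, and $f_k(m+1)-f_k(m)=O(m^{3/2}+|k|m^2)$ is negligible in (\ref{flim}). Finally, (\ref{fbound}) implies $|f_k(m)|\le2m^2$ and $|f_k(m)-f_0(m)|\le k^2m^4$. Taking $k=\kappa/m$ and letting $\kappa\to0$ after $|m|\to\infty$, we obtain
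\begin{equation}\label{drude}
2f_0(m)/m^2\to\int v^2\,d\nu(v).
\end{equation}

\subsection{Area versus density wave}

We insert (\ref{exact}) into (\ref{Jg}) and use (\ref{fbound}) and (\ref{est2}). The result is
\begin{equation}
\int_0^tdt'J_0(t')=\sum_m\partial_t\varphi_t(m)f_0(m)+o(1).
\end{equation}
The sum $\sum_mm^2|\partial_t\varphi_t|$ is bounded, each fixed $m$ contributes $o(1)$, and $\sum_mm^2\partial_t\varphi_t\to4/\pi$. Equation (\ref{drude}) therefore proves (\ref{main1}). Since $J_0(t)$ is uniformly continuous, it also follows that $J_0(t)\to0$.

In the same way, (\ref{rhog}) and (\ref{est1}) give, for $t=\tau/k^2$,
\begin{equation}
1-\varrho_k(t)=k^2\sum_m\varphi_t(m)f_k(m)+o(1).
\end{equation}
This is a Riemann sum in $\kappa=km$, with a Gaussian weight of variance $4\tau/\pi$. By (\ref{flim}) and dominated convergence, it tends to the Gaussian average of $\int(1-\cos\kappa v)\,d\nu$. This proves (\ref{main2}). A Laplace transform determines its measure, so (\ref{main2}) is a single exponential precisely if $v^2$ is constant under $\nu$. The proof of the main result is complete.

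\section{Lanczos coefficients and the Mori memory function}\label{lanczos}

\subsection{From the continued fraction to a Riccati equation}

In this section $\varrho_k(t)$ is the normalized autocorrelation function of a density wave in any translationally invariant finite-range spin chain at infinite temperature. Its Lanczos coefficients $b_n=b_n(k)$ and its memory function $M_k$ appear in the Laplace transform as \cite{mori,viswanath,linz}
\begin{equation}\label{cf}
\tilde\varrho_k(s)=\frac1{s+k^2\tilde M_k(s)}=\cfrac1{s+\cfrac{b_1^2}{s+\cfrac{b_2^2}{s+\dots}}}\,.
\end{equation}
The moments $\mu_{2n}=(-1)^n\partial_t^{2n}\varrho_k(0)$ obey $b_1^2\cdots b_n^2\le\mu_{2n}\le(Cn)^{2n}$ \cite{parker}. Carleman's inequality then gives $\sum_n1/b_n=\infty$, which ensures that (\ref{cf}) holds for $\text{Re}\,s>0$.

Fix a candidate $D>0$ and put $\Gamma=Dk^2$. We trade the $b_n$ for the lengths
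\begin{equation}\label{u}
u_0=1,\qquad u_n=\frac{\Gamma^2}{b_n^2\,u_{n-1}},\qquad\ell_n=\sum_{i=1}^nu_i .
\end{equation}
Because $u_{n-1}+u_n\ge2\Gamma/b_n$, we have $\ell_n\to\infty$. If the algorithm terminates, the last length is infinite. Equation (\ref{cf}) now reads
\begin{equation}\label{Z}
\frac{\tilde M_k(\Gamma s)}D=\cfrac1{u_1s+\cfrac1{u_2s+\dots}}\,.
\end{equation}

Let $\eta(y)=(-1)^{n+1}$ for $\ell_{n-1}\le y<\ell_n$. We call the fraction (\ref{Z}) $Z(0)$ and remove its entries continuously, so that $Z(y)$ is what remains after a total length $y$ has been removed. Then $(1/Z)'=-s$ where $\eta=1$, and $Z'=-s$ where $\eta=-1$. Since $\text{Re}\,Z\ge0$, the function $r=(Z-1)/(Z+1)$ satisfies
\begin{equation}\label{ric}
r'=sr+\frac s2\,\eta\,(1+r^2),\qquad|r|\le1 .
\end{equation}

The relevant property of the Lanczos coefficients is the zigzag line
\begin{equation}
z_k(y)=\int_0^ydy'\,\eta(y'),
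\end{equation}
whose corners have the heights $u_1-u_2+\dots\pm u_n$. For real $s>0$, integrating (\ref{ric}) and then integrating by parts gives
\begin{equation}
\begin{split}
r(0)&=-\frac s2\int_0^\infty dy\,\eta\,e^{-sy}(1+r^2)\\
&=\frac s2\int_0^\infty dy\,z_k\,\frac d{dy}\big[e^{-sy}(1+r^2)\big].
\end{split}
\end{equation}
As $|r'|\le2s$, the last derivative is at most $6se^{-sy}$ in modulus. We thus obtain, at every $k\neq0$, the bound
\begin{equation}\label{bound}
\left|\frac{\tilde M_k(\Gamma s)-D}{\tilde M_k(\Gamma s)+D}\right|\le3s^2\int_0^\infty dy\,e^{-sy}|z_k(y)| .
\end{equation}

\subsection{Necessary and sufficient criterion for diffusion}

\emph{A chain is diffusive with the constant $D$ if and only if}
\begin{equation}\label{crit}
\Delta(k):=\int_0^\infty dy\,e^{-y}|z_k(y)|\to0\quad\text{as }k\to0 .
\end{equation}

To prove this, we first note that (\ref{diff}) is equivalent to $\Gamma\tilde\varrho_k(\Gamma s)\to1/(s+1)$, that is, to $r(0)\to0$ for all $s>0$. One direction is dominated convergence, which applies for all $\text{Re}\,s>0$. For the other, $\Gamma\tilde\varrho_k(\Gamma s)$ is the Stieltjes transform of the rescaled spectral measure. Its convergence implies weak convergence of this measure to the Lorentzian, and hence (\ref{diff}).

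Next, $z_k(0)=0$ and $|z_k'|\le1$, so (\ref{crit}) is equivalent to $z_k\to0$ uniformly on bounded intervals. In that case the right side of (\ref{bound}) tends to zero for every $s>0$. This proves sufficiency.

For necessity we use de Branges' uniqueness theorem \cite{debranges,remling}, applied to the canonical system with coefficient matrix $\frac12\text{diag}(1+\eta,1-\eta)$. In our variables it states the following. For measurable $\eta:[0,\infty)\to[-1,1]$ and $\text{Re}\,s>0$, exactly one solution of (\ref{ric}) stays in the closed unit disk for all $y$. Its initial value, as a function of $s$, determines $\eta$ almost everywhere.

Suppose now that (\ref{diff}) holds. Every sequence $k\to0$ has a subsequence along which $z_k$ converges locally uniformly to some $z$, and $\eta$ converges weakly to $z'$. For each $s$ the functions $r$ are uniformly Lipschitz. A further subsequence therefore converges to a solution of (\ref{ric}) with $\eta=z'$ and $r(0)=0$. But $\eta=0$ also gives $r(0)=0$ for all $s$. By uniqueness $z=0$, which proves (\ref{crit}).

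\subsection{Zigzag line versus infinite product}\label{versus}

The test proposed in \cite{linz} asks whether
\begin{equation}\label{Pi}
\Pi_n=b_2\prod_{i=2}^n\Big(\frac{b_i}{b_{i+1}}\Big)^{(-1)^i}=\frac{b_1^2}\Gamma\Big(\frac{u_{n+1}}{u_n}\Big)^{(-1)^n/2}
\end{equation}
has a finite limit at fixed $k$. The second form follows from (\ref{u}) by induction. We remark that the corresponding approximation to the area under $M_k$ is $D_n=b_1^2/(k^2\Pi_n)$, which contains the reciprocal of $\Pi_n$.

The limit of (\ref{Pi}) concerns the zigzag line at $y=\infty$, whereas diffusion is decided at $y$ of order one. Changing the lengths only beyond $y=1/k$ can make $\Pi_n$ converge or diverge at will without affecting (\ref{crit}). A diffusive Hamiltonian with a divergent product will be given in Section \ref{twins}.

The criterion also shows how many coefficients are needed. Since $|z_k(y)|\le y$, the first $N$ of them determine $\Delta(k)$ up to an error of at most $(1+\ell_N)e^{-\ell_N}$. If instead $N=N(k)$ is so small that $\ell_N\to0$, they decide nothing. Continuing with $u_n=\Gamma$ then gives $\Delta\to0$, while $u_n=\Gamma$ for odd $n$ and $u_n=\Gamma^2$ for even $n$ gives $\Delta\to1$.

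Suppose that the $D_n$ stay within a fixed factor $c$ of $D$. Then (\ref{u}) and (\ref{Pi}) give $u_n\le c\Gamma/b_{n+1}$. For linearly growing $b_n$, reaching $\ell_N\approx1$ therefore takes $N\ge\exp(\text{const}/k^2)$ coefficients.

\section{Exact results for concrete examples}\label{examples}

\subsection{A spin ladder as a counterexample}

Let the qudit be a second spin $1/2$ with Pauli operators $\hat s_x$, and let $\hat A=\hat s^z$. For $0<\theta<\pi/2$ consider the ladder
\begin{equation}\label{ladder}
\hat H=\sum_x\hat\sigma^+_x\hat\sigma^-_{x+1}\,e^{-i\theta(\hat s^+_x\hat s^-_{x+1}+\hat s^-_x\hat s^+_{x+1})}+\text{h.c.}
\end{equation}
Its circuit consists of free fermions. At the cell momentum $2q$, one period acts on a single particle as
\begin{equation}
T(q)=e^{-i\theta X(0)}e^{-i\theta X(q)},\quad X(q)=\begin{pmatrix}0&e^{-2iq}\\e^{2iq}&0\end{pmatrix}.
\end{equation}
Half the trace of $T(q)$ is $1-2\sin^2\!\theta\cos^2\!q$. Its eigenvalues are thus $e^{\pm2iE(q)}$ with $\sin E=\sin\theta\cos q$, and they are distinct unless $\cos q=0$.

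By Wick's theorem, the correlation of $\hat s^z$ is the squared modulus of the single-particle amplitude, so
\begin{equation}
c_k(n)=\int_0^\pi\frac{dq}{2\pi}\,\text{Re}\,\Tr\big[T(q+k)^nT(q)^{-n}\big].
\end{equation}
In the limit (\ref{euler}), the trace tends to $2\cos[\kappa E'(q)]$ for $q\ne\pi/2$. Hence $v^2$ is distributed under $\nu$ as
\begin{equation}\label{v}
v(q)^2=E'(q)^2=1-\frac{\cos^2\theta}{1-\sin^2\!\theta\cos^2\!q}
\end{equation}
with $q$ uniform in $[0,\pi]$. This is the known velocity distribution of a quantum walk \cite{konno}. The mean of (\ref{v}) is $1-\cos\theta$, and (\ref{main1}) and (\ref{main2}) become
\begin{align}
\lim_{t\to\infty}\int_0^tdt'J_0(t')&=\frac2\pi(1-\cos\theta),\label{ex1}\\
\lim_{k\to0}\varrho_k(\tau/k^2)&=\int_0^\pi\frac{dq}\pi\,e^{-2v(q)^2\tau/\pi}.\label{ex2}
\end{align}
The speed $|v(q)|$ vanishes only at $q=0$ and $q=\pi$, with slope $\tan\theta$. Laplace's method gives
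\begin{equation}\label{tail}
\lim_{k\to0}\varrho_k(\tau/k^2)\sim\frac{\cot\theta}{\sqrt{2\tau}}\qquad(\tau\to\infty).
\end{equation}

The ladder is thus a counterexample of the kind asked for in \cite{linz}. Its current autocorrelation function decays and has a finite positive area, yet its density waves decay algebraically. Not even a finite set of coupled linear diffusion equations with constant coefficients reproduces (\ref{tail}), since such a set yields finitely many exponentials multiplied by polynomials.

\subsection{Diffusive chains}

A gate is called dual-unitary if it remains unitary when space and time are exchanged. For such gates, the correlations of traceless single-site operators vanish off the two light rays \cite{bkp}. Only $j=\pm n$ then contributes to (\ref{ck}), and charge conservation gives $c_k(n)=\cos(2kn)$. Hence $v^2=1$.

Every dual-unitary gate obeying (\ref{cons}) therefore defines a chain for which both (\ref{GK}) and (\ref{diff}) hold, with $D=2/\pi$. The simplest case is the swap gate, for which (\ref{H}) is an XXC model \cite{maassarani}. The value of $D$ agrees with the tracer formula of \cite{feldmeier,gamayun} at half filling.

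\subsection{Chains with the same Lanczos coefficients}\label{twins}

One may still hope to recognize diffusion from $J_0(t)$ together with a fixed number of Lanczos coefficients. We now show that this is impossible in general.

\emph{For every $N$ there are two translationally invariant finite-range spin chains, with finite-range conserved densities, that have the same $J_0(t)$ for all $t$ and the same $b_1(k),\dots,b_N(k)$ for all $k$. The first is diffusive and the second is not. In the diffusive chain, $\Pi_n$ is unbounded for every $0<k<\pi$.}

We start from the swap chain with $d=2$ and denote its density wave by $\varrho^{\rm I}_k$. For the second chain, we place one copy of it on the even sites and another on the odd sites. We add an uncoupled spin $\hat\xi_x$ to each site and use the density $(\hat A_x+\sqrt3\,\hat\xi^z_x)/2$. Then
\begin{equation}
\varrho^{\rm II}_k(t)=\tfrac14\varrho^{\rm I}_{2k}(t)+\tfrac34 .
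\end{equation}
This chain is not diffusive, but by (\ref{J0}) it has the same $J_0(t)$.

The moments of both chains are polynomials in $\cos k$, and they agree through order $k^2$. Their differences are thus divisible by $(1-\cos k)^2$. By inverting a Vandermonde matrix, we find polynomials $\beta_0(k),\dots,\beta_N(k)$ in $\cos k$ with
\begin{equation}\label{vander}
\mu^{\rm I}_{2n}-\mu^{\rm II}_{2n}=(1-\cos k)^2\sum_{l=0}^N\beta_l(k)\,l^{2n}
\end{equation}
for $0\le n\le N$, where $0^0=1$.

To each site of both chains we now add uncoupled spins $\hat\xi_{l,x}$, $l=0,\dots,N$, that precess in transverse fields with the frequencies $l$. To the density we add $\sum_{l,y}a_{l,y}\hat\xi^z_{l,x+y}$, with finitely many real coefficients. Before normalization, this adds $\sum_l|a_l(k)|^2\cos(lt)$ to $\varrho_k(t)$, where $a_l(k)=\sum_ya_{l,y}e^{iky}$. For a constant $C>\max_{l,k}|\beta_l(k)|$, the Fej\'er-Riesz theorem allows the choice
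\begin{equation}
\begin{split}
|a^{\rm I}_l(k)|^2&=C(1-\cos k)^2,\\
|a^{\rm II}_l(k)|^2&=[C+\beta_l(k)](1-\cos k)^2 .
\end{split}
\end{equation}
Since $a_l(0)=0$, the total charge is unchanged. The added weight is $O(k^4)$, so neither $J_0(t)$ nor the limit in (\ref{diff}) changes. By (\ref{vander}), the normalizations and all moments up to order $2N$ now coincide. Hence so do $b_1,\dots,b_N$.

For the last claim, the wave formed from the static spins $l=0$ is conserved and overlaps with the density wave. Its overlaps $\psi_n$ with the Lanczos vectors are square summable and obey $b_{n+1}\psi_{n+1}+b_n\psi_{n-1}=0$. This gives $|\psi_{2j}|^2=u_{2j}|\psi_0|^2$, so the even lengths have a finite sum. If $\Pi_n$ were bounded, (\ref{Pi}) would make the odd lengths summable as well, contradicting $\ell_n\to\infty$. Convergence of the product is therefore not necessary for (\ref{diff}).

\section{Conclusion}

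We compared the area under the current autocorrelation function with the decay of long density waves in translationally invariant nearest-neighbor chains. For every gate that conserves a charge, both were expressed through one velocity distribution. The area fixes its second moment, whereas diffusion requires a single speed. Dual-unitary gates meet this requirement and the ladder (\ref{ladder}) does not. Locality, translation invariance and a finite local dimension thus do not exclude the scenario of Ref.~\cite{linz}.

On the level of the Lanczos coefficients, diffusion was shown to be equivalent to the flattening of a zigzag line. The height of this line also bounds the deviation of the Laplace-transformed memory function from a constant. No fixed number of coefficients can replace this criterion for all finite-range chains.

The counterexample relies on a continuum of slow modes with different diffusion constants. Whether a convergent area implies diffusion in a chain with a single slow mode is not decided by our results. We have also not shown that the area converges absolutely.

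\appendix

\section{Gaussian approximation for the clock}\label{appA}

Here we prove (\ref{est1}) and (\ref{est2}). Constants $C,c>0$ may change from line to line.

The diagrams $\Lambda$ at different times can be coupled by the Robinson-Schensted algorithm \cite{schensted}. One inserts independent uniform random numbers at the jumps of a Poisson process of rate $2t$. The shape at time $t$ has the Poissonized Plancherel distribution with parameter $t^2$, and each insertion adds one box. Thus $N_x$ never decreases and grows by at most one per insertion. The rates $R_n=\partial_t\Prob(N_x>n)$ consequently satisfy
\begin{gather}
0\le R_n\le2t\,\Prob(N_x=n),\label{R}\\
\partial_tw_t=\sum_nR_n\big[p_{|x|+2n+2}(m)-p_{|x|+2n}(m)\big].\label{dw}
\end{gather}

Their sum can be computed. From $\E N_x=\Tr K=\sum_{n>|x|}(n-|x|)\B_n^2$ and $\dot\B_n=\B_{n-1}-\B_{n+1}$ we get
\begin{equation}\label{sumR}
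\sum_nR_n=\partial_t\E N_x=2\sum_{n\ge|x|}\B_n\B_{n+1}.
\end{equation}
The recurrence $t(\B_{n-1}+\B_{n+1})=n\B_n$ shows that $t(\B_n^2-\B_{n-1}\B_{n+1})$ decreases by $\B_n\B_{n+1}$ when $n$ increases by one. At $x=0$, the sum (\ref{sumR}) therefore equals $2t(\B_0^2+\B_1^2)=2/\pi+O(1/t)$. With the uniform bound $|\B_n|\le(2t)^{-1/3}$ \cite{landau}, we conclude that
\begin{equation}\label{rate}
\sum_nR_n=\frac2\pi+O(t^{-1/15})\quad\text{for }|x|\le t^{3/5}.
\end{equation}
Moreover, $\E N_0=2t/\pi+O(\ln t)$ and $0\le\E N_0-\E N_x\le|x|$.

We first bound the tails. For $\lambda>0$ one has $p_n(m)\le e^{-\lambda|m|}\cosh^n\!\lambda$, and (\ref{gen}) gives
\begin{equation}
\E(\cosh\lambda)^{|x|+2N_x}\le\exp\big(\tfrac12\lambda^2|x|+\sinh^2\!\lambda\;\E N_x\big).
\end{equation}
Choose $\lambda=t^{-1/2}$ for $t\ge1$. With (\ref{R}) and (\ref{dw}), we obtain for $|x|<|m|$
\begin{equation}
w_t+|\partial_tw_t|\le Ct\,e^{-|m|/(2\sqrt t)} .
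\end{equation}
For $t\le1$ the choice $\lambda=1$ gives the bound $Ce^{-|m|/2}$. These bounds show that $g$ and $\partial_tg$ decay exponentially in $x$, and they justify differentiating (\ref{exact}) term by term. They also show that $|m|>t^{3/5}$ contributes $o(1)$ to (\ref{est1}) and (\ref{est2}).

Now let $|x|<|m|\le t^{3/5}$, and put $\bar n=4t/\pi$. By (\ref{gen}), $N_x$ is distributed as a sum of independent Bernoulli variables whose means are the eigenvalues of $K$. Bernstein's concentration inequality gives
\begin{equation}
\Prob\big(\big||x|+2N_x-\bar n\big|>t^{2/3}\big)\le Ce^{-ct^{1/3}} .
\end{equation}
Only $O(t^{6/5})$ pairs $(x,m)$ are involved. In view of (\ref{R}), this event is negligible in $w_t$, in (\ref{dw}) and in (\ref{rate}).

For the remaining step numbers, $|n-\bar n|\le t^{2/3}$ with $n+m$ even, Stirling's formula gives $p_n(m)=2\varphi_t(m)[1+o(1)]$ uniformly. Indeed, both $m^4/n^3$ and $m^2|n-\bar n|/\bar n^2$ tend to zero. The binomial coefficients further yield
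\begin{equation}
\begin{split}
p_{n+2}(m)-p_n(m)&=p_{n+2}(m)\frac{m^2-n-2}{(n+1)(n+2)}\\
&=2\varphi_t(m)\frac{m^2-\bar n+o(m^2+t)}{\bar n^2}.
\end{split}
\end{equation}
We combine this with (\ref{dw}), (\ref{rate}), the positivity of the $R_n$, and $\partial_t\varphi_t=(2/\pi)\varphi_t\,(m^2-\bar n)/\bar n^2$. Up to the negligible terms above, and uniformly in $x$ and $m$,
\begin{equation}
\begin{split}
|w_t-2\varphi_t|&\le o(1)\,\varphi_t,\\
|\partial_tw_t-2\partial_t\varphi_t|&\le o(1)\,\varphi_t\,(m^2+t)/t^2 .
\end{split}
\end{equation}
For each $m$ there are at most $|m|$ values of $x$. Since $\sum_mm^2\varphi_t=O(t)$ and $\sum_mm^4\varphi_t=O(t^2)$, Eqs.~(\ref{est1}) and (\ref{est2}) follow.

\section{Long-wavelength limit of the circuit}\label{appB}

Here we prove (\ref{euler}). Put $\epsilon=2k$ and $\phi(y)=e^{iy\PP\VV\PP}\hat a_0$. This vector is fixed by $\UU(0)$ for every $y$. By (\ref{Ueps}),
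\begin{equation}
\UU(\epsilon)\phi(y)-\phi(y+\epsilon)=i\epsilon\chi(y)+O(\epsilon^2),
\end{equation}
where $\chi(y)=\UU(0)(1-\PP)\VV\phi(y)$. Summing over $n$ steps gives
\begin{multline}\label{tele}
\UU(\epsilon)^n\hat a_0-\phi(n\epsilon)\\
=i\epsilon\sum_{l=0}^{n-1}\UU(\epsilon)^{n-1-l}\chi(l\epsilon)+O(n\epsilon^2).
\end{multline}

The function $\chi$ is continuous and takes values in the range of $1-\PP$. Since $\UU(0)$ is unitary, this is the closure of the range of $1-\UU(0)$. On a bounded interval we may therefore approximate $\chi$, within any $\delta>0$, by a step function with finitely many values $[1-\UU(0)]\chi_i$. The error in (\ref{tele}) is at most $|n\epsilon|\delta$.

Each of these values equals $[1-\UU(\epsilon)]\chi_i+O(\epsilon)$. The sum over each step then telescopes and contributes $O(|\epsilon|+n\epsilon^2)$ to (\ref{tele}). We let $n\to\infty$ with $n\epsilon\to\kappa$, and afterwards $\delta\to0$. This shows that $\UU(\epsilon)^n\hat a_0\to\phi(\kappa)$. Taking the real part of the inner product with $\hat a_0$ gives (\ref{euler}).

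\end{document}
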